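# A short proof of the Bressan–Priuli theorems on infinite-horizon differential games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan and Priuli proved that the Hamilton–Jacobi system of a scalar discounted two-player game has a unique admissible solution when the costs are nearly affine and their slopes either have the same sign, or have opposite signs and nonzero sum. We replace their phase-plane analysis by a gradient bound and three explicit monotone quantities. In the cooperative case the argument also removes the smallness assumption.

## 1. Introduction

Two players control $\dot x=\alpha_1+\alpha_2$ on $\mathbb R$, and player $i$ minimizes
$$\int_0^\infty e^{-t}\Big(h_i(x)+\tfrac12\alpha_i^2\Big)\,dt .$$
Throughout, $h=(h_1,h_2)$ is $C^1$ with bounded derivative. The Hamilton–Jacobi system for the values $u=(u_1,u_2)$ is
$$u+Q(u')=h,\qquad Q(p)=\big(p_1p_2+\tfrac12p_1^2,\ \ p_1p_2+\tfrac12p_2^2\big). \tag{1}$$
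Following [1], call $u:\mathbb R\to\mathbb R^2$ an **admissible solution** if:

- **(A1)** $u$ is locally absolutely continuous and satisfies (1) almost everywhere.
- **(A2)** $|u(x)|\le C(1+|x|)$ for some $C$.
- **(A3)** $u'$ has one-sided limits everywhere, and at each jump $y$,
$$(u_1'+u_2')(y+)\le 0\le (u_1'+u_2')(y-).$$

### Known results

Bressan and Priuli [1] showed that admissible solutions yield feedback Nash equilibria (their Theorem 1). Their main results, for smooth costs, are the following.

- *Cooperative case* (Theorems 2 and 3). If $1/C\le h_i'\le C$, an admissible solution exists. It is unique if the oscillation of $h'$ is sufficiently small in terms of $C$.
- *Conflicting case* (Theorem 4). If $\kappa_1<0<\kappa_2$, $\kappa_1+\kappa_2\neq0$, and $h'$ is uniformly close enough to $\kappa$, there is exactly one admissible solution.

They also found infinitely many admissible solutions for $h'\equiv(-k,k)$ with $k>0$.

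Priuli [2] extended the cooperative result to piecewise linear costs, and to costs whose derivatives have small oscillation only on a left half-line. His proofs rely on [1]. Bressan and Nguyen [3] treat the different problem of perturbed linear-quadratic games. I know of no independent proof of the uniqueness theorems of [1].

### The result

**Theorem.** *System (1) has exactly one admissible solution, and it is $C^1$, in each of the following cases.*

**(a)** *$h_1$ and $h_2$ are both nondecreasing, or both nonincreasing.*

**(b)** *$\sup|h'-\kappa|\le\delta$, where $\kappa\in\mathbb R^2$ satisfies $\kappa_1+\kappa_2\ne0$ and $\delta=\delta(\kappa)>0$ is sufficiently small.*

This contains Theorems 2–4 of [1]. Part (a) is stronger than the earlier results for smooth costs, since it needs neither small oscillation nor a positive lower bound on $|h_i'|$. It appears informally in the summary in [1, §2], but is proved there only under those extra hypotheses.

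The main contribution is the uniqueness proof. In [1], the orbits of a rescaled planar system are classified for affine costs, in eleven steps in the cooperative case and eight in the conflicting case. Each classification is followed by a three-case perturbation argument. This requires blow-up rates, a sector analysis of a saddle, and a separate study of jumps.

Here no orbits are classified. An exact identity for $|u-\tilde u|^2$ gives uniqueness once the gradients are known to lie in a cone. A sign lemma puts them in a cone in case (a). One further Lyapunov function does so in case (b). Only elementary real analysis and ODE theory are used.

**Credit.** The differentiated system, the form of the jumps, and the construction of solutions from invariant sets come from [1]. The truncation in Lemma 3 is modelled on Kruzhkov's entropies for conservation laws. The function $H$ in Lemma 5 is a first integral of the classical kind for a reversible quadratic centre. Reducing a perturbative statement to a Liouville theorem by translation and compactness is a standard device.

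## 2. The equation for the gradient

For $p\in\mathbb R^2$ write
$$s=p_1+p_2,\qquad r=p_2-p_1,\qquad \Delta(p)=p_1^2+p_1p_2+p_2^2 .$$
Then $\frac12|p|^2\le\Delta(p)\le\frac32|p|^2$. The Jacobian of $Q$ and, for $p\ne0$, its inverse are
$$\Lambda(p)=\begin{pmatrix}s&p_1\\p_2&s\end{pmatrix},\qquad 
\Lambda(p)^{-1}=\frac1{\Delta(p)}\begin{pmatrix}s&-p_1\\-p_2&s\end{pmatrix}.$$
Their norms are at most $3|p|$ and $6/|p|$. Direct expansion gives
$$Q(p)-Q(q)=\tfrac12\Lambda(p+q)(p-q),\qquad \xi\cdot\Lambda(p)\xi=s\,\Delta(\xi). \tag{2}$$
By the first identity, $Q(p)=Q(q)$ only if $q=\pm p$. Taking $q=0$ in it gives $|p|^2\le12|Q(p)|$.

Let $u$ be admissible, and call $p(x)=u'(x+)$ its *gradient*. It is right-continuous, has left limits, and equals $u'$ a.e. Taking limits in (1) gives $Q(p(x\pm))=h(x)-u(x)$ at every $x$. Hence $|p|$ is continuous, and every jump has the form
$$p(x+)=-p(x-),\qquad s(x-)\ge0. \tag{3}$$
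Moreover $Q(p)$ is locally absolutely continuous, with
$$\big(Q(p)\big)'=h'-p. \tag{4}$$

A jump has size $2|p|$, and $p$ has one-sided limits, so jumps cannot accumulate in the open set $\Omega=\{x:p(x)\ne0\}$. Between jumps in $\Omega$, the function $Q(p)=h-u$ is $C^1$, so $p$ is $C^1$ by the inverse function theorem. There, writing $\Delta=\Delta(p)$, we have
$$p'=\Lambda(p)^{-1}(h'-p),\qquad \Delta\, s'=p\cdot(h'-p),\qquad |p|\,|p'|\le6|h'-p|. \tag{5}$$

Conversely, a bounded continuous solution $p$ of (4) is the gradient of the $C^1$ admissible solution $u=h-Q(p)$.

## 3. Four facts about admissible solutions

**Lemma 1 (gradient bound).** *Every admissible solution satisfies $|p|\le83M$, where $M=\sup|h'|$.*

*Proof.* Let $I$ be a component of the open set $\{|p|>2M\}$. Between jumps in $I$, (5) gives $s'\le-\frac13$ and $|p'|\le9$. By (3), jumps can only decrease $s$.

If $I$ were unbounded, $|s|$ would grow at least linearly along it. This contradicts $|p|^2\le12|h-u|=O(1+|x|)$. So $I$ is bounded. At its ends $|p|=2M$, hence $|s|\le3M$, and therefore $I$ has length at most $18M$. Every point of $I$ is within $9M$ of an end, so $|p|\le2M+9\cdot9M$ on $I$. ∎

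**Lemma 2 (uniqueness in a cone).** *For each $K>0$, at most one admissible solution satisfies $|p|\le Ks$ everywhere.*

*Proof.* Let $u,\tilde u$ be two such solutions. Put $w=u-\tilde u=Q(\tilde p)-Q(p)$ and $S=s+\tilde s\ge0$. Both are bounded by Lemma 1. By (2), almost everywhere,
$$w=-\tfrac12\Lambda(p+\tilde p)\,w',\qquad\text{hence}\qquad \big(|w|^2\big)'=-S\,\Delta(w').$$
The first equation gives $|w|\le\frac32KS|w'|$. As $S$ is bounded, it follows that $c|w|^2\le S\Delta(w')$ for some $c>0$. Thus $e^{cx}|w|^2$ is nonincreasing. It tends to $0$ as $x\to-\infty$, so $w=0$. ∎

**Lemma 3 (signs).** *Let $u$ be admissible.*

1. *If $h_1',h_2'\ge0$ everywhere, then $p_1,p_2\ge0$.*
2. *If $h_2'>h_1'$ everywhere, then $r\ge0$ and $p$ is continuous.*

*Proof.* Let $\ell$ range over the linear forms $p_1,p_2$ in case 1, and be the single form $r$ in case 2. Then $\ell(h')\ge0$ and $\ell(Q(p))=\frac12\ell(p)\,m_\ell(p)$, where $m_\ell$ is respectively $p_1+2p_2$, $\ p_2+2p_1$, or $s$. Define
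$$\Phi(p)=\tfrac12\sum_\ell\min\{\ell(p),0\}\,m_\ell(p),\qquad f(x)=\Phi(p(x)).$$
Between jumps in $\Omega$, $f$ is locally Lipschitz. By (4), almost everywhere there,
$$f'=\sum_{\ell:\ \ell(p)<0}\ell(h'-p)\ \ge\sum_{\ell:\ \ell(p)<0}|\ell(p)|\ \ge\ c|f|, \tag{6}$$
where a constant $c>0$ exists because $p$ is bounded.

At a jump from $q$ to $-q$, where $q_1+q_2\ge0$, the increment of $f$ is
$$\Phi(-q)-\Phi(q)=\tfrac12\sum_\ell|\ell(q)|\,m_\ell(q).$$
This is clearly nonnegative in case 2, and in case 1 when $q_1,q_2\ge0$. Otherwise, say $q_1>0>q_2$, and it equals $\frac12(q_1^2-q_2^2)\ge0$.

Hence both $e^{cx}f$ and $e^{-cx}f$ are nondecreasing on each component of $\Omega$. The first tends to $0$ at the left end and the second at the right end, because $f$ is bounded and $p\to0$ at a finite end. So $f\ge0$ and $f\le0$, that is, $f=0$. Now (6) gives $\ell(p)\ge0$ a.e., and hence everywhere by right-continuity.

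Finally, suppose that in case 2 there is a jump at $y$. Since $r\ge0$, (3) forces $r(y\pm)=0$ and $s(y-)>0$. Then $\frac12sr=Q_2(p)-Q_1(p)$ vanishes at $y$ and is nonnegative just to the left of $y$. But by (4) its derivative at $y$ is $h_2'(y)-h_1'(y)>0$, a contradiction. ∎

**Lemma 4 (compactness).** *Let $p^n$ be gradients of $C^1$ admissible solutions for costs $h^n$, where $(h^n)'\to h'$ uniformly. Then a subsequence converges locally uniformly to the gradient of a $C^1$ admissible solution for $h$.*

*Proof.* The $p^n$ are uniformly bounded by Lemma 1. By the last inequality in (5), the continuous functions $|p^n|p^n$ have uniformly bounded derivatives wherever they are nonzero. They are therefore uniformly Lipschitz on $\mathbb R$. Since $p\mapsto|p|p$ is a homeomorphism of $\mathbb R^2$, the Arzelà–Ascoli theorem gives a locally uniformly convergent subsequence of $p^n$. The integrated form of (4) passes to the limit. ∎

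## 4. Proof of part (a)

The reflection $x\mapsto-x$ preserves admissibility, so assume $h_1',h_2'\ge0$.

**Uniqueness.** By Lemma 3, every admissible solution has $p_1,p_2\ge0$, so $|p|\le s$. Apply Lemma 2.

**Existence.** As in [1], it suffices to find a nonempty compact set $\Gamma\not\ni0$ that is forward invariant for $p'=\Lambda(p)^{-1}(h'-p)$. Indeed, solutions started in $\Gamma$ at $x=-n$ are uniformly bounded and uniformly Lipschitz. A subsequence then converges to a bounded continuous solution of (4) on $\mathbb R$.

Suppose first that $0<\varepsilon\le h_i'\le M$, and take
$$\Gamma=\{p:\ p_1,p_2\ge0,\ \ \varepsilon/2\le s\le3M\}.$$
On the side $p_i=0$ we have $\Delta\,p_i'=s\,h_i'>0$. Throughout $\Gamma$, (5) gives
$$\varepsilon s-s^2\le\Delta\, s'\le Ms-\tfrac12s^2 .$$
So the field points strictly inward on all four sides, and $\Gamma$ is invariant. For general $h_i'\ge0$, apply this to the costs $h_i(x)+x/n$ and use Lemma 4. ∎

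## 5. Proof of part (b)

If $\kappa_1\kappa_2>0$, part (a) applies for small $\delta$. Otherwise, after reflecting $x$ and exchanging the players if necessary, we may assume
$$0<A\le B,\qquad\text{where } A=\kappa_1+\kappa_2,\quad B=\kappa_2-\kappa_1 .$$

**Lemma 5 (affine costs).** *If $h'\equiv\kappa$, every admissible solution has $p\equiv\kappa$.*

*Proof.* By Lemmas 1 and 3, $p$ is bounded and continuous, and $r\ge0$. The zeros of $p$ are isolated, because $(Q(p))'=\kappa\ne0$ at each of them. Elsewhere, (5) reads
$$2\Delta\,s'=s(A-s)+r(B-r),\qquad 2\Delta\,r'=(3B-2r)s-Ar. \tag{7}$$

Choose $R\in[\frac43B,\frac32B)$ with $(3B-2R)\sup|s|<AR$. Then $r'<0$ wherever $r=R$. So if $r(x_0)>R$, then $r>R$ on all of $(-\infty,x_0]$. On that half-line $2\Delta\,s'\le\frac14A^2-\frac49B^2<0$, which is impossible for bounded $p$. Hence $0\le r\le R$ everywhere.

Put $\sigma=s-A$, $\ \rho=r-B$, $\ E=3B-2r$, and
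$$H=\frac{\sigma^2}{E}+\int_B^r\frac{2t(t-B)}{(3B-2t)^2}\,dt .$$
Since $0\le r\le R<\frac32B$, we have $0\le H\le C(\sigma^2+\rho^2)$, and $H=0$ only if $p=\kappa$. In these variables (7) becomes
$$2\Delta\,\sigma'=-(\sigma^2+r\rho)-A\sigma,\qquad 2\Delta\,\rho'=E\sigma-3A\rho,$$
while $H_\sigma=2\sigma/E$ and $H_\rho=2(\sigma^2+r\rho)/E^2$. In $H'$ the terms without the factor $A$ cancel. Using $E+3\rho=r$, we get
$$\Delta\,H'=-\frac A2\big(\sigma H_\sigma+3\rho H_\rho\big)=-\frac{A\,r\,(\sigma^2+3\rho^2)}{E^2}. \tag{8}$$

As $\Delta$ and $E$ are bounded, there is $c>0$ with $H'\le-c\,rH$ away from the isolated zeros of $p$. So the continuous function $H(x)\exp\big(c\int_0^xr\big)$ is nonincreasing on $\mathbb R$. By (4), $(\frac12sr)'=B-r$, so $\int_0^xr=Bx+O(1)$. The function therefore tends to $0$ as $x\to-\infty$. Being nonnegative, it vanishes identically. ∎

Now let $\Gamma$ be the closed disc $|p-\kappa|\le A/2$. On it $s\ge A/4$, so $\Gamma$ avoids the origin and lies in a cone $|p|\le Ks$.

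**Existence.** Put $\xi=p-\kappa$. On $\partial\Gamma$, the formula for $\Lambda^{-1}$ gives
$$\Delta\;\xi\cdot p'\le-s\,(\xi_1^2-\xi_1\xi_2+\xi_2^2)+3\delta\,|p|\,|\xi|<0$$
when $\delta$ is small. So $\Gamma$ is forward invariant, and a $C^1$ admissible solution exists as in Section 4.

**Uniqueness.** By Lemma 2, it suffices to show that for small $\delta$ the gradient of every admissible solution stays in $\Gamma$. Suppose not. Then there are costs $h^n$ with $(h^n)'\to\kappa$ uniformly, and admissible solutions whose gradients satisfy $p^n(x_n)\notin\Gamma$ for some $x_n$. Translate so that $x_n=0$.

For large $n$ we have $(h_2^n)'>(h_1^n)'$, so $p^n$ is continuous by Lemma 3. By Lemmas 4 and 5, a subsequence of $p^n$ converges locally uniformly to $\kappa$. This contradicts $|p^n(0)-\kappa|>A/2$, and the Theorem is proved. ∎

*Remark.* Identity (8) explains the hypothesis $\kappa_1+\kappa_2\ne0$. When $A=0<B$, the function $H$ is conserved, and its closed level curves around $\kappa$ are the periodic gradients of [1, Example 2].

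## Appendix. Admissible solutions give Nash equilibria

The proof above does not use this fact. We include the standard verification argument, in the full generality of [1, Theorem 1], so that the conclusion about the game is also self-contained.

Let $m$ players control $\dot x=\sum_j\alpha_j$, with costs
$$J_i=\lim_{T\to\infty}\int_0^Te^{-t}\Big(h_i(x)+\tfrac12k_i(x)\alpha_i^2\Big)dt .$$
Here $h_i$ is Lipschitz, and $k_i$ is continuous with $1/C\le k_i\le C$. Put $a_i(x)=-u_i'(x+)/k_i(x)$ and $g=\sum_ja_j$. The Hamilton–Jacobi system is
$$u_i=h_i+k_i\,a_i\big(\tfrac12a_i-g\big). \tag{9}$$
Admissibility means (A1)–(A3) for this system, with jump condition $g(y-)\le0\le g(y+)$.

**Proposition.** *If $u$ is admissible, the feedbacks $a_i$ form a Nash equilibrium. That is, $\dot x=g(x)$ has a global Carathéodory solution from each initial point $y$, every such solution costs player $i$ exactly $u_i(y)$, and no unilateral deviation costs less.*

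*Proof.* Taking right limits shows that (9) holds everywhere. The quadratic map $a\mapsto\big(a_i(\frac12a_i-g)\big)_i$ vanishes only at $0$. Indeed, at a zero each $a_i$ is $0$ or $2g$, so $g=2jg$ for an integer $j$, and hence $g=0$. By homogeneity and (A2), $|a(x)|^2\le C(1+|x|)$.

If $g(y)=0$, the constant $y$ solves $\dot x=g(x)$. If $g(y)>0$, then $g$ is bounded below by a positive constant just to the right of $y$. If $g(y)<0$, there is no jump at $y$, so the same holds for $-g$ just to the left. In both cases, inverting $t=\int_y^x dz/g(z)$ gives a local solution. The growth bound prevents blow-up, so maximal solutions are global.

Now let player $i$ use a control $\alpha$ while the others keep their feedbacks. We may assume $\alpha$ is locally square integrable, since otherwise the cost is infinite. Put $\beta=\alpha-a_i(x)$, so that $\dot x=g(x)+\beta$. The chain rule $\frac d{dt}u_i(x)=-k_ia_i\dot x$ holds a.e., because $u_i$ is locally Lipschitz and $\dot x=0$ a.e. on the preimage of the countable set of jumps. With (9) it gives
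$$\int_0^Te^{-t}\big(h_i+\tfrac12k_i\alpha^2\big)dt=u_i(y)-e^{-T}u_i(x(T))+\tfrac12\int_0^Te^{-t}k_i\beta^2\,dt .$$

Let $N(T)^2=\int_0^Te^{-t}\beta^2dt$. Since $|\dot x|\le C+\frac14|x|+|\beta|$, the Gronwall and Cauchy–Schwarz inequalities give $|x(T)|\le C_y\,e^{T/2}(1+N(T))$. The boundary term is therefore $O\big(e^{-T/2}(1+N(T))\big)$. Whether or not $N$ stays bounded, letting $T\to\infty$ gives
$$J_i=u_i(y)+\tfrac12\int_0^\infty e^{-t}k_i\beta^2\,dt\ \ge\ u_i(y),$$
with equality when $\beta=0$. ∎
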